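# Lifting automorphisms of reductive quotients by connections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of G. W. Schwarz's theorems on lifting automorphisms of a quotient $V/\!\!/G$. An automorphism defines a principal bundle on a large open subset of $V$, and it lifts if this bundle has a connection locally near every point of $V$. A length count produces the connection. This treats tori, 4-principal modules containing the adjoint representation, and sums of adjoint representations at once, both algebraically and holomorphically. Equivariant lifts then come from a linear differential equation.

## 1. Introduction

Let $V$ be a complex vector space of dimension $n$ and $G\subset \mathrm{GL}(V)$ a reductive group, not necessarily connected. Let $\pi\colon V\to Z=V/\!\!/G$ be the quotient. Write $G_s$ for the semisimple part of $G^0$ and $\mathfrak g_s$ for its Lie algebra. Put
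$$U=\{v: Gv \text{ is closed and } G_v=1\},\qquad Z_{\rm pr}=\pi(U),\qquad \Sigma=\{v:\dim G_v>0\}.$$
By Luna's slice theorem [Lu], $Z_{\rm pr}$ is open and smooth, $U=\pi^{-1}(Z_{\rm pr})$, and $U\to Z_{\rm pr}$ is a principal $G$-bundle.

For $k\ge2$, call $V$ *$k$-principal* if $\operatorname{codim}(V\setminus U)\ge k$. This is the definition of [S14] once the finite kernel of the action has been divided out, as is done there; see [S13, Remark 2.5]. Call $V$ *admissible* if it is 2-principal and every differential operator on $Z$ of order $\le \ell$ is induced by an invariant one on $V$ of order $\le \ell$, for all $\ell$.

A *lift* of an automorphism $\varphi$ of $Z$ is a map $\Phi\colon V\to V$ with $\pi\Phi=\varphi\pi$. It is *$\sigma$-equivariant* if $\Phi(gv)=\sigma(g)\Phi(v)$ for some automorphism $\sigma$ of $G$. Scalars act on $Z$ by $t\cdot\pi(v)=\pi(tv)$. The algebraic automorphisms commuting with this action form a linear algebraic group $\operatorname{Aut}_{q\ell}(Z)$. Put $o=\pi(0)$.

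### Known results

Kuttler [Ku] proved that algebraic automorphisms lift when $V$ is a sufficiently large multiple of the adjoint representation. Schwarz [S14] proved this in the following three cases.

1. $V$ is 4-principal and contains $\mathfrak g_s$ as a $G_s$-module (Theorem 1.13 there).
2. $V=\bigoplus r_i\mathfrak g_i$, where the $\mathfrak g_i$ are simple, $G$ is the product of their adjoint groups, all $r_i\ge2$, and $r_i\ge3$ if $\mathfrak g_i\simeq\mathfrak{sl}_2$ (Theorem 1.16).
3. $V$ is 2-principal and $G^0$ is a torus (Theorem 1.12). Here the lift is a $\sigma$-equivariant automorphism, and the same holds holomorphically.

He also reduced holomorphic equivariant lifting to the group $\operatorname{Aut}_{q\ell}(Z)$ (Theorems 1.5 and 1.6 and Remark 1.9).

His are the simplest proofs I know of. The sequel [S14b] lifts holomorphic automorphisms in case 2, but quotes Theorem 1.16 to do so. The later paper [KLS2, §3] integrates invariant vector fields by the same method as [S14].

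### Statements

**Theorem A.** *Suppose that*

- (H1) *$V$ is 2-principal;*
- (H2) *$\operatorname{codim}\Sigma\ge4$;*
- (H3) *$V$ contains $\mathfrak g_s$ as a $G_s$-module.*

*Then every algebraic automorphism of $Z$ has an algebraic lift, and every holomorphic automorphism has a holomorphic lift.*

The second theorem uses the following condition.

> (L) Every derivation of $\mathbb C[Z]$ is induced by an invariant polynomial vector field on $V$.

**Theorem B.** *Let $V$ be 2-principal and satisfy* (L).

- (a) *If $\varphi_t$, $t\in\mathbb C$, is a holomorphic family of biholomorphisms of $Z$ with $\varphi_0=\mathrm{id}$, then the $\varphi_t$, $t\in[0,1]$, lift to $G$-equivariant biholomorphisms $\Theta_t$ of $V$.*
- (b) *A linear lift of an automorphism of $Z$ is invertible and normalizes $G$. Every element of $\operatorname{Aut}_{q\ell}(Z)^0$ lifts to $\mathrm{GL}(V)^G$.*
- (c) *If a biholomorphism $\varphi$ of $Z$ and its inverse have holomorphic lifts, then $\varphi$ has a $\sigma$-equivariant biholomorphic lift.*
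- (d) *If $V$ is admissible and $\varphi$ is a biholomorphism fixing $o$, then $\varphi_t(z)=t^{-1}\cdot\varphi(t\cdot z)$ extends to a holomorphic family, $t\in\mathbb C$, with $\varphi_0\in\operatorname{Aut}_{q\ell}(Z)$.*

Parts (a) and (b) give [S14, Theorem 1.6], on applying (a) to $\varphi_0^{-1}\varphi_t$. Part (c) gives Remark 1.9, and (d) gives Theorem 1.5.

Schwarz assumes that $V$ is admissible, or 3-principal, or 2-principal and orthogonal. Each assumption implies (L): the first by definition, the second by Lemma 3 below, and the third by [S80] (see [S13, Theorem 1.3]). This last citation is also used in [S14]. Here it serves only to match hypotheses.

**Corollary C.** *Under* (H1)–(H3), *every biholomorphism of $Z$ has a $\sigma$-equivariant biholomorphic lift. These hypotheses hold in cases 1, 2 and 3. In case 3, every algebraic lift of an algebraic automorphism is a $\sigma$-equivariant automorphism of $V$.*

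Thus we recover all the general lifting theorems announced in the abstract of [S14], together with its Theorem 1.16. We do not revisit its classical examples or its application to compact groups. No result of [S14] or [Ku] is used in the proofs.

### What is new

We keep three things from Kuttler and Schwarz: the tangent sequence (2) below, the cohomological use of the adjoint summand (Lemma 2), and the final appeal to Raghunathan's theorem.

The new point is Step 3 of §4. A connection shows that the tangent sequence is exact at a point *if and only if* its middle term is free there. One direction replaces the comparison of split sequences for $\varphi$ and $\varphi^{-1}$ in [S14, §6]. The other makes exactness automatic in codimension two, which allows 4-principality to be weakened to (H1) and (H2).

As a result, a dimension count replaces all of [S14, §7]. That section classifies the strata of codimension at most five, studies how $\varphi$ permutes them, and uses local holomorphic lifts and completions. We also need neither a preliminary lift to $V/\!\!/G_s$ nor the theorem that automorphisms preserve the Luna stratification.

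In Theorem B(a), a linear differential equation replaces Kempf–Ness sets, orbit-convex neighbourhoods and Heinzner's extension theorem. The proofs of B(d) and of the second assertion of B(b) are Schwarz's, included for completeness.

To my knowledge Theorem A is new in this generality. Its holomorphic part is new even in case 1, since admissibility is not assumed.

## 2. Tools

We use the following standard facts, in both the algebraic and the analytic category. Let $j\colon U\to V$ be the inclusion, and assume that $V\setminus U$ has codimension at least two.

**(F1) Extension.** The set $U$ is simply connected. Maps from a smooth variety or manifold to an affine variety extend across subvarieties of codimension at least two. If a coherent sheaf $\mathcal F$ on $V$ is locally free on $U$, then $j_*(\mathcal F|_U)=\mathcal F^{**}$.

**(F2) Reflexive modules** ([BH, §1.4], [Ha, §1]). A finite module $E$ over a regular local ring $R$ is reflexive if and only if $\operatorname{depth}E_{\mathfrak p}\ge\min(2,\operatorname{ht}\mathfrak p)$ for all primes $\mathfrak p$. A reflexive module is free if it has rank one or if $\dim R\le2$.

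**(F3) Bundles on affine space.** A principal bundle on $\mathbb C^n$ with connected reductive structure group is trivial. This is due to Raghunathan [Ra] algebraically (to Quillen and Suslin for vector bundles) and to Grauert [Gr] analytically.

**(F4) Covariants.** For a $G$-module $W$, the equivariant polynomial maps $V\to W$ form a finite $\mathbb C[Z]$-module $\operatorname{Mor}_G(V,W)$.

The first lemma is classical; compare [Ka, Proposition 8.8]. Let $\partial_1,\dots,\partial_n$ be the partial derivatives along a basis $e_1,\dots,e_n$ of $V$.

**Lemma 1.** *Let $E$ be a finite module over the algebraic or analytic local ring $\mathcal O_x$ of a point $x\in V$. Suppose there are additive maps $\nabla_1,\dots,\nabla_n\colon E\to E$ with $\nabla_i(fs)=(\partial_if)s+f\nabla_is$. Then $E$ is free.*

*Proof.* Take minimal generators $s_1,\dots,s_r$. Suppose there is a nonzero relation $\sum f_ls_l=0$, and choose one for which $k=\min_l\operatorname{ord}_xf_l$ is least. Minimality of the generators gives $k\ge1$. Applying $\nabla_i$ gives a relation whose coefficients are congruent to $\partial_if_l$ modulo $\mathfrak m_x^k$. For a suitable $i$, one of them has order $k-1$, a contradiction. ∎

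The second lemma is a local form of the cohomological step in [Ku] and [S14, §6].

**Lemma 2.** *Let $(R,\mathfrak m)$ be a regular local ring of dimension $d\ge3$, and let*
$$0\to A\to B\to M\to C\to0$$
*be an exact sequence of finite modules. Suppose that $B$ is reflexive and is free at all primes other than $\mathfrak m$, that $\operatorname{depth}M\ge3$, and that $C$ has finite length. If $A$ is isomorphic to a direct summand of $B\oplus R^k$ for some $k$, then $C=0$.*

*Proof.* Let $X=\operatorname{Spec}R\setminus\{\mathfrak m\}$. For a finite module $E$ we have $H^0(X,E)=E$ if $\operatorname{depth}E\ge2$. We also have $H^1(X,E)=H^2_{\mathfrak m}(E)$, which vanishes if $\operatorname{depth}E\ge3$. Since $0\to A\to B\to M\to0$ is exact on $X$, we obtain an exact sequence
$$0\to C\to H^1(X,A)\to H^1(X,B)\to0 .$$
By local duality [BH, §3.5], $H^1(X,A)$ is the Matlis dual of $\operatorname{Ext}^{d-2}_R(A,R)$. This has finite length, because $d-2>0$ and $A$, as a summand of $B\oplus R^k$, is locally free on $X$. But $H^1(X,A)$ is isomorphic to a summand of $H^1(X,B\oplus R^k)=H^1(X,B)$. Comparing lengths gives $C=0$. ∎

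## 3. The tangent bundle of the quotient

The two lemmas of this section follow ideas in [S95, §8] and [S13]. In either category, define $\mathcal M$ by
$$0\to\mathcal O_V\otimes\mathfrak g\to\mathcal O_V\otimes V\to\mathcal M\to0,\tag{1}$$
where the first map at the point $v$ is $\xi\mapsto\xi v$. It is injective as a map of sheaves because it is injective at the points of $U$. On $U$, the map $d\pi$ identifies $\mathcal M$ with $\pi^*TZ_{\rm pr}$.

**Lemma 3.** *Let $V$ be 2-principal, with $\operatorname{codim}\Sigma\ge c\ge3$. Then $\operatorname{depth}\mathcal M_{\mathfrak p}\ge\min(c-1,\operatorname{ht}\mathfrak p)$ for every prime $\mathfrak p$ of every $\mathcal O_x$. Moreover $\mathcal M=j_*\pi^*TZ_{\rm pr}$, and* (L) *holds.*

*Proof.* The maximal minors of the first map in (1) cut out $\Sigma$. If one of them lies outside $\mathfrak p$, then $\mathcal M_{\mathfrak p}$ is free. Otherwise $\operatorname{ht}\mathfrak p\ge c$, and (1) gives $\operatorname{depth}\mathcal M_{\mathfrak p}\ge\operatorname{ht}\mathfrak p-1$. Thus $\mathcal M$ is reflexive by (F2), and it equals $j_*(\mathcal M|_U)$ by (F1).

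A derivation of $\mathbb C[Z]$ therefore defines an invariant algebraic section of $\mathcal M$. Since $V$ is affine and $G$ is reductive, this section comes from $(\mathbb C[V]\otimes V)^G$. ∎

**Lemma 4.** *If $V$ is 2-principal and satisfies* (L), *then $Z_{\rm pr}$ is the smooth locus of $Z$. In particular, every biholomorphism of $Z$ preserves $Z_{\rm pr}$.*

*Proof.* Let $z=\pi(v)$ be a smooth point, with $Gv$ closed, and put $H=G_v$. The derivations of $\mathbb C[Z]$ span $T_zZ$, and the value at $v$ of any invariant vector field lies in $V^H$. By (L), the map $V^H\to Z$ is a submersion at $v$. Its image thus meets the dense set $Z_{\rm pr}$. So $H$ fixes a point of $U$, whence $H=1$ and $v\in U$. ∎

## 4. Proof of Theorem A

Let $\varphi$ be an algebraic or holomorphic automorphism of $Z$. All maps, bundles and sheaves are taken in the corresponding category. By Lemmas 3 and 4, $\varphi$ preserves $Z_{\rm pr}$.

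**Step 1: the bundle.** The first projection makes
$$P=\{(v,w)\in U\times U:\ \varphi\pi(v)=\pi(w)\}$$
a principal $G$-bundle over $U$, with $G$ acting on $w$. The finite covering $P/G^0\to U$ is trivial by (F1). Hence a connected component $Q$ of $P$ is a principal $G^0$-bundle over $U$.

A section $v\mapsto(v,\Phi(v))$ of $Q$ gives a lift of $\varphi$ on $U$, which extends to $V$ by (F1). So it suffices to show that $Q$ is trivial.

For a $G^0$-module $W$, define a sheaf on $V$ by
$$\mathcal E(W)(\Omega)=\{G^0\text{-equivariant maps } Q|_{\Omega\cap U}\to W\}.$$
This is the direct image under $j$ of the vector bundle associated with $Q$ and $W$.

The sheaf $\mathcal E(W)$ is coherent and reflexive. If $W$ is a $G$-module, then $\operatorname{Mor}_G(V,W)$ defines a coherent sheaf on $Z$ by (F4). By (F1), $\mathcal E(W)$ is the double dual of its pull-back under $\varphi\pi$. The general case follows because every $G^0$-module is a summand of a $G$-module.

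Put $\mathcal A=\mathcal E(\mathfrak g)$ and $\mathcal B=\mathcal E(V)$. At each $(v,w)\in Q$ there is an exact sequence
$$0\to\mathfrak g\xrightarrow{\ \xi\mapsto\xi w\ }V\xrightarrow{\ (d\varphi)^{-1}d\pi_w\ }T_{\pi(v)}Z\to0,$$
compatible with the action of $G^0$. These sequences form an exact sequence of vector bundles on $U$. Applying $j_*$ and Lemma 3 gives an exact sequence
$$0\to\mathcal A\to\mathcal B\xrightarrow{\ \beta\ }\mathcal M\to\mathcal C\to0,\qquad\mathcal C:=\operatorname{coker}\beta.\tag{2}$$

**Step 2: each stalk $\mathcal A_x$ is isomorphic to a summand of $\mathcal B_x\oplus\mathcal O_x^k$.** Write $\mathfrak g=\mathfrak z\oplus\bigoplus\mathfrak g_i$, where $\mathfrak z$ is the centre, $k=\dim\mathfrak z$, and the $\mathfrak g_i$ are simple.

By (H3), each $\operatorname{Hom}_{G_s}(\mathfrak g_i,V)$ is nonzero, so it contains a weight vector for the torus $G^0/G_s$. Hence $V$ has a $G^0$-summand $\bigoplus\mathfrak g_i\otimes\chi_i$, where the $\chi_i$ are characters.

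Each $\mathcal E(\chi_i)$ is reflexive of rank one, hence free near $x$. Multiplication by a generator identifies $\mathcal E(\mathfrak g_i)_x$ with $\mathcal E(\mathfrak g_i\otimes\chi_i)_x$. Since $\mathcal E(\mathfrak z)=\mathcal O_V^k$, the claim follows.

**Step 3: $\mathcal C_x=0$ if and only if $\mathcal B_x$ is free.** The images $\bar e_i$ of the basis vectors generate $\mathcal M$. Differentiating the equation of $P$ shows that, for $b\in\mathcal B(\Omega)$,
$$\beta(b)=\bar e_i\iff\text{the vector field }(v,w)\mapsto(e_i,\,b(v,w))\text{ is tangent to }Q .$$
So $\mathcal C_x=0$ exactly when, for some neighbourhood $\Omega$ of $x$, each $\partial_i$ lifts to a $G^0$-invariant vector field on $Q|_{\Omega\cap U}$. In other words, $Q|_{\Omega\cap U}$ has a connection.

Suppose such lifts exist. Differentiating equivariant maps along them gives operators $\nabla_i$ on $\mathcal B_x$ as in Lemma 1. Hence $\mathcal B_x$ is free.

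Conversely, let $b_1,\dots,b_n$ be a basis of $\mathcal B$ on a neighbourhood $\Omega$ of $x$. Define
$$F\colon Q|_{\Omega\cap U}\to\mathrm{GL}(V),\qquad F(q)e_i=b_i(q),\qquad\text{so that } F(gq)=gF(q).\tag{3}$$
By reductivity there is a $G^0$-equivariant projection $\rho\colon\operatorname{End}(V)\to\mathfrak g$. The $\mathfrak g$-valued form $\omega=\rho(dF\cdot F^{-1})$ satisfies $g^*\omega=\operatorname{Ad}(g)\omega$. It takes the value $\xi$ on the vertical vector field generated by $\xi\in\mathfrak g$. So $\ker\omega$ is an invariant complement to the vertical tangent bundle, and it provides invariant lifts of the $\partial_i$.

**Step 4: $\mathcal B$ is locally free.** The support of $\mathcal C$ and the non-free locus of $\mathcal B$ are zero sets of coherent ideals, namely Fitting ideals. They coincide by Step 3. By the Nullstellensatz (Hilbert's or Rückert's), for every prime $\mathfrak p\subset\mathcal O_x$,
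$$\mathcal C_{\mathfrak p}=0\iff\mathcal B_{\mathfrak p}\text{ is free}.$$

Suppose $\mathcal C_x\ne0$, and let $\mathfrak p$ be a minimal prime of its support. Then $\mathcal C_{\mathfrak p}$ is nonzero of finite length, and $\mathcal B_{\mathfrak q}$ is free for all $\mathfrak q\subsetneq\mathfrak p$. The reflexive module $\mathcal B_{\mathfrak p}$ is not free, so $\operatorname{ht}\mathfrak p\ge3$ by (F2). Lemma 3 and (H2) now give $\operatorname{depth}\mathcal M_{\mathfrak p}\ge3$.

By Step 2, Lemma 2 applies to (2) localized at $\mathfrak p$. It gives $\mathcal C_{\mathfrak p}=0$, a contradiction. Hence $\mathcal C=0$ and $\mathcal B$ is locally free.

**Step 5: $Q$ is trivial.** By (F3), $\mathcal B$ is free, so we may take $\Omega=V$ in (3). Then $F$ exhibits $Q$ as the pull-back of the bundle $\mathrm{GL}(V)\to G^0\backslash\mathrm{GL}(V)$ under a map $U\to G^0\backslash\mathrm{GL}(V)$. The target is affine because $G^0$ is reductive, so the map extends to $V$. Thus $Q$ extends to a principal $G^0$-bundle on $V$, which is trivial by (F3). ∎

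## 5. Proof of Theorem B

Holomorphic vector fields on an algebraic variety are generated, as a sheaf, by the algebraic ones. The same holds for differential operators of order $\le\ell$. Indeed, these sheaves are the duals of the sheaves of differentials and of principal parts, and these constructions commute with analytification.

### Proof of (a)

We follow the flow on generators of the module of covariants. Such generators are used to describe equivariant maps in [KLS1, §3].

Let $X_1=\mathrm{id},X_2,\dots,X_m$ generate $\operatorname{Mor}_G(V,V)$, which is the module of invariant vector fields. The derivative of $X_l$ along $X_i$ is again equivariant, so
$$dX_l(X_i)=\sum_k (c_{ilk}\circ\pi)\,X_k,\qquad c_{ilk}\in\mathbb C[Z].$$

The map $(t,z)\mapsto(t,\varphi_t(z))$ is a holomorphic bijection of the normal space $\mathbb C\times Z$, hence a biholomorphism. It carries $\partial_t$ to a vector field $\partial_t+D$ with $D(t)=0$. By (L) and Cartan's Theorem B, $D=\sum a_i\,\pi_*X_i$ with $a_i$ holomorphic on $\mathbb C\times Z$. For real $t$, consider the $G$-invariant equation
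$$\dot v=\sum_i a_i(t,\pi(v))\,X_i(v).\tag{4}$$

The coordinates of $\varphi_t^{-1}(z)$ are killed by $\partial_t+D$. So along any solution of (4) we have $\pi(v(t))=z(t)$, where $z(t)=\varphi_t(z_0)$ for a fixed $z_0$. The vectors $y_l(t)=X_l(v(t))$ then satisfy
$$\dot y_l=\sum_{i,k}a_i(t,z(t))\,c_{ilk}(z(t))\,y_k .$$
This is a linear system whose coefficients are continuous on all of $\mathbb R$. Hence $v=y_1$ stays bounded on bounded intervals, and every solution of (4) exists for all real time.

The flow $\Theta_t$ from time $0$ to time $t$ is holomorphic, is equivariant and lifts $\varphi_t$. The backward flow is its inverse. ∎

### Proof of (b)

Let $\Phi$ be any algebraic or holomorphic lift of an automorphism $\varphi$. By Lemma 4, $\Phi(U)\subset U$. There are then maps $\gamma\colon G\times V\to G$ and, if $\varphi=\mathrm{id}$, $h\colon V\to G$, in the same category as $\Phi$, such that
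$$\Phi(gv)=\gamma(g,v)\Phi(v),\qquad\qquad \Phi(v)=h(v)v\quad\text{if }\varphi=\mathrm{id}.\tag{5}$$
For $v\in U$ they are defined by the isomorphism $U\times_ZU\simeq G\times U$, and they extend by (F1).

Now let $\Phi$ be linear and suppose $\Phi(u)=0$. Then $v\mapsto v+u$ lifts the identity, so $v+u=h(v)v$. Taking $v=0$ gives $u=0$. Thus $\Phi$ is invertible.

Differentiating the first identity of (5) at $v=0$ gives $\Phi g\Phi^{-1}=\gamma(g,0)\in G$. So $\Phi G\Phi^{-1}\subset G$. Equality holds because the two groups have the same dimension and the same number of components.

Finally, the Lie algebra of $\operatorname{Aut}_{q\ell}(Z)$ consists of derivations of degree zero. Taking homogeneous parts in (L) lifts them to $\operatorname{End}(V)^G$. So the image of $\mathrm{GL}(V)^G$ contains $\operatorname{Aut}_{q\ell}(Z)^0$. ∎

### Proofs of (c) and (d)

For a holomorphic germ $f$ at $o$, let $\nu(f)$ be the order of vanishing of $f\circ\pi$ at $0$.

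**Lemma 5.** *Let $\varphi$ be a biholomorphism fixing $o$, with $\nu(f\circ\varphi)=\nu(f)$ for all $f$. Then the conclusion of* (d) *holds.*

*Proof.* Use homogeneous generators $p_i$ of $\mathbb C[Z]$, of degrees $d_i$, as coordinates. The coordinates of $\varphi_t(z)$ are $t^{-d_i}p_i(\varphi(t\cdot z))$.

The coefficient of $t^k$ in $p_i(\varphi(t\cdot z))$ is the homogeneous part of degree $k$ of the invariant function $p_i\varphi\pi$. It vanishes for $k<d_i$. So the family extends holomorphically to $t=0$, and $\varphi_0$ is algebraic and preserves degrees.

The same applies to $\varphi^{-1}$. By continuity, the two families remain inverse to each other at $t=0$. ∎

*Proof of* (c). Let $\Phi$ and $\Psi$ lift $\varphi$ and $\varphi^{-1}$. Let $\gamma$ and $\delta$ be the corresponding maps from (5), and write $\Psi\Phi(v)=h(v)v$. Computing $\Psi\Phi(gv)$ in two ways gives
$$h(gv)\,g=\delta\big(\gamma(g,v),\Phi(v)\big)\,h(v)$$
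for $v\in U$, and hence for all $v$.

Put $u=\Phi(0)$. Then $\gamma(g,0)\in G_u$ and $\delta(\gamma(g,0),u)=h(0)\,g\,h(0)^{-1}$. So the holomorphic map $\delta(\cdot,u)$ sends $G_u$ onto $G$. Counting dimensions and components gives $G_u=G$.

Translation by $-u$ is therefore an equivariant automorphism of $V$. Composing with it, we may assume $\Phi(0)=0$, and then $\Psi(0)=\Psi\Phi(0)=0$.

Now $f\varphi\pi=f\pi\Phi$ gives $\nu(f\circ\varphi)\ge\nu(f)$, and $\Psi$ gives the reverse inequality. Lemma 5 provides the family $\varphi_t$. Since $v\mapsto t^{-1}\Phi(tv)$ lifts $\varphi_t$, the derivative $\Lambda=d\Phi_0$ lifts $\varphi_0$. By (b), $\Lambda$ is invertible and normalizes $G$. By (a), the maps $\varphi_0^{-1}\varphi_t$ have equivariant biholomorphic lifts $\Theta_t$. Then $\Lambda\Theta_1$ is the required lift, with $\sigma(g)=\Lambda g\Lambda^{-1}$. ∎

*Proof of* (d). By Lemma 5 it suffices to describe $\nu$ intrinsically. We claim that $\nu(f)$ is the least order of a holomorphic differential operator $D$ near $o$ with $(Df)(o)\ne0$.

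An algebraic operator of order $<\nu(f)$ lifts to one of order $<\nu(f)$ on $V$, so it gives $(Df)(o)=0$. The same then holds for holomorphic operators of order $<\nu(f)$.

Conversely, for $f\neq 0$ the lowest term of $f\pi$ is a nonzero invariant form of degree $\nu(f)$. By reductivity, some invariant homogeneous constant-coefficient operator of order $\nu(f)$ sends this form to $1$. That operator induces the required $D$. ∎

## 6. Proof of Corollary C

The first assertion follows from Theorem A, Lemma 3 and Theorem B(c). In all three cases (H3) is clear, so we check (H1) and (H2).

**Case 1.** Both hold because $\Sigma\subset V\setminus U$.

**Case 2.** Both conditions pass to products, so let $V=\mathfrak g^r$ with $\mathfrak g$ simple. Let $\mathfrak h\subset\mathfrak g$ be the Lie algebra of a closed subgroup $H$ of codimension $c$. Then $G\cdot\mathfrak h^r$ is the image of $G\times^H\mathfrak h^r$, so
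$$\operatorname{codim}G\cdot\mathfrak h^r\ge(r-1)c.\tag{6}$$
The subalgebras used below are parabolic subalgebras and centralizers of semisimple or nilpotent elements. They fall into finitely many conjugacy classes. Let $\theta$ be the highest root, and write $x_\alpha$ for root vectors.

Let $v\notin U$. If $Gv$ is not closed, the Hilbert–Mumford criterion puts $v$ in $\mathfrak h^r$ for a proper parabolic subalgebra $\mathfrak h$. If $Gv$ is closed, then $G_v$ is reductive and nontrivial. It contains a semisimple element $s\ne1$, and $v\in\mathfrak h^r$ for $\mathfrak h=\mathfrak g^s$, which is proper because $G$ is adjoint.

In both cases $c\ge1$, and $c\ge2$ if $\operatorname{rank}\mathfrak g\ge2$. Indeed, $\mathfrak g^s$ omits a pair of opposite roots, and a proper standard parabolic omits $-\theta$ and the negative of a simple root. So (6) gives (H1).

Let $v\in\Sigma$. By Jordan decomposition, the Lie algebra of $G_v$ contains a nonzero semisimple or nilpotent element $\xi$. Take $\mathfrak h=\ker\operatorname{ad}\xi$, so that $v\in\mathfrak h^r$. Borel's fixed point theorem puts $x_\theta$ in the closure of $\mathbb C^*G\xi$. Hence
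$$c=\operatorname{rank}\operatorname{ad}\xi\ge\dim[x_\theta,\mathfrak g].$$
The space $[x_\theta,\mathfrak g]$ contains $x_\theta$ and $[x_\theta,x_{-\theta}]$. If $\operatorname{rank}\mathfrak g\ge2$, it also contains $x_\alpha$ and $x_{\theta-\alpha}$, where $\alpha$ is a simple root for which $\theta-\alpha$ is a root. So $c\ge2$ for $\mathfrak{sl}_2$ and $c\ge4$ otherwise, and (6) gives (H2).

**Case 3.** Here (H1) is assumed. The set $\Sigma$ is a finite union of fixed spaces $V^\lambda$ of nontrivial one-parameter subgroups $\lambda$. Write $V=V_-\oplus V^\lambda\oplus V_+$ according to the signs of the weights of $\lambda$.

A point of $V^\lambda\oplus V_\pm$ has a $\lambda$-fixed point in its orbit closure, so it is not in $U$. By (H1), both $V_+$ and $V_-$ have dimension at least two. This gives (H2).

Finally, let $\Phi$ be an algebraic lift of $\varphi$ in case 3, and let $\Psi$ be an algebraic lift of $\varphi^{-1}$, given by Theorem A. Every morphism $V\to G$ is constant, since $G^0$ is a torus and $\mathbb C[V]$ has only constant units. By (5), $\Psi\Phi$ and $\Phi\Psi$ are elements of $G$, so $\Phi$ is an automorphism. Also $\gamma(g,v)=\sigma(g)$ is independent of $v$. Thus $\sigma(g)=\Phi g\Phi^{-1}$ is an injective algebraic endomorphism of $G$, hence an automorphism. ∎

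## References

- [BH] W. Bruns and J. Herzog, *Cohen–Macaulay Rings*, Cambridge University Press, 1993.
- [Gr] H. Grauert, Analytische Faserungen über holomorph-vollständigen Räumen, *Math. Ann.* 135 (1958), 263–273.
- [Ha] R. Hartshorne, Stable reflexive sheaves, *Math. Ann.* 254 (1980), 121–176.
- [Ka] N. M. Katz, Nilpotent connections and the monodromy theorem, *Publ. Math. IHÉS* 39 (1970), 175–232.
- [KLS1] F. Kutzschebauch, F. Lárusson and G. W. Schwarz, Homotopy principles for equivariant isomorphisms, arXiv:1503.00797.
- [KLS2] F. Kutzschebauch, F. Lárusson and G. W. Schwarz, Sufficient conditions for holomorphic linearisation, arXiv:1503.00794.
- [Ku] J. Kuttler, Lifting automorphisms of generalized adjoint quotients, *Transform. Groups* 16 (2011), 1115–1135.
- [Lu] D. Luna, Slices étales, *Bull. Soc. Math. France, Mém.* 33 (1973), 81–105.
- [Ra] M. S. Raghunathan, Principal bundles on affine space, in *C. P. Ramanujam—A Tribute*, Springer, 1978, 187–206.
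- [S80] G. W. Schwarz, Lifting smooth homotopies of orbit spaces, *Publ. Math. IHÉS* 51 (1980), 37–135.
- [S95] G. W. Schwarz, Lifting differential operators from orbit spaces, *Ann. Sci. École Norm. Sup.* (4) 28 (1995), 253–305.
- [S13] G. W. Schwarz, Vector fields and Luna strata, *J. Pure Appl. Algebra* 217 (2013), 54–58.
- [S14] G. W. Schwarz, Quotients, automorphisms and differential operators, *J. Lond. Math. Soc.* (2) 89 (2014), 169–193. Numbering follows arXiv:1201.6369.
- [S14b] G. W. Schwarz, Lifting automorphisms of quotients of adjoint representations, *J. Lie Theory* 24 (2014), 625–639.
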